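\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The Hyodo-Kato isomorphism for connections which are not isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\para}{\medskip\noindent\refstepcounter{satz}{\bf\thesatz}\ }
\newcommand{\pf}{\noindent{\sc Proof:}\ }
\newcommand{\pr}{{\rm pr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\RG}{{\mathbb R}\Gamma}
\newcommand{\HOM}{{\cal H}om}
\newcommand{\END}{{\cal E}nd}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\XQ}{{\mathfrak X}_{\mathbb Q}}
\newcommand{\Zp}{{\mathbb Z}_p}

\begin{document}
\maketitle

\begin{abstract}
Let $\fX$ be a strictly semistable weak formal scheme, locally of the form $x_1\cdots x_k=\pi$ with $k\le m$. We extend Grosse-Kl\"onne's Hyodo-Kato isomorphism for $\fX$ to the cohomology and the Ext groups of integrable connections which need not be isocrystals. For connections of rank at most $n$ with non-resonant exponents it is enough that the Taylor series converge up to a radius $r$ with $r^{2n+m-2}>|\pi|$. This bound is optimal for all $n\ge1$ and $m\ge2$. The construction is analytic in families and identifies deformations on the special fibre with deformations on the generic fibre. For curves we determine its image.
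\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $A$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with fraction field $K$ and uniformizer $\pi$. Let $\fX$ be a strictly semistable weak formal $A$-scheme, with generic fibre the dagger space $\XQ$ and with reduction $Y$. The log point has the thickenings $\fS^a=({\rm Spf}\,A,1\mapsto a)$ for $a\in\{0,\pi\}$. The cohomology of $Y$ relative to $\fS^0$ carries Frobenius and monodromy, and the one relative to $\fS^\pi$ is the de Rham cohomology of $\XQ$. Hyodo and Kato \cite{HK} identified the two for proper $\fX$ and perfect residue field. Grosse-Kl\"onne (\cite{GK}, Theorem 0.1) removed both assumptions. He also treated the strata of $Y$ and their \v{C}ech spectral sequence, and he allowed coefficients in local systems on the Berkovich space of $\XQ$.

For constant coefficients there are now further constructions, by Ertl and Yamada \cite{EY} and, without a semistable model, by Colmez and Nizio\l{} \cite{CN} and by Binda, Gallauer and Vezzani \cite{BGV}. Ogus \cite{Og} allows $F$-crystals in the proper case. Yamada \cite{Ya} defines a Hyodo-Kato map for log overconvergent $F$-isocrystals and proves that it is a quasi-isomorphism for unipotent ones. Unipotent fundamental groups are treated in \cite{Vo} and \cite{KH}, and \cite{AB} provides a theory of coefficients with Frobenius structure. In all of this work the coefficients have a Frobenius structure or are locally unipotent. For a connection on a semistable model, either property forces the Taylor series to have radius $1$, and this puts the eigenvalues of the residues into $\Zp$. Such connections cannot fill an open part of a moduli space on which these eigenvalues vary.

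In this paper we ask how far the radius may drop below $1$. For $|\pi|<r\le1$, log connections on local lifts of $Y$ over $\fS^a$ whose Taylor series have radius at least $r$ can be glued. We call the result a {\it connection of radius $r$ on $Y/\fS^a$}. For $r=1$ it is a log overconvergent isocrystal, and for $a=\pi$ it is a connection on $\XQ$. We require neither a Frobenius structure nor a connection in the direction of the base. A connection on $Y/\fS^0$ has residues along the double loci of $Y$, and their eigenvalues are its {\it exponents}. We call it {\it non-resonant} if no exponent is a non-zero integer or a $p$-adic Liouville number. Exponents outside $\Zp$ are thus unrestricted. Suppose that at most $m$ components of $Y$ pass through any point; one can take $m=\dim Y+1$.

\begin{satz}\label{A} (Theorems \ref{widths} and \ref{hk}) Let $n\ge1$ and $r\le1$ satisfy
\begin{gather}r^{2n+m-2}>|\pi|.\tag{$*$}\end{gather}
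(a) To each connection $E$ on $Y/\fS^0$ of radius $r$ and rank at most $n$, with $\END(E)$ non-resonant, there is canonically attached a connection $\Psi E$ on $\XQ$ of radius $r$ and of the same rank.\\
(b) If $E,E'$ are as in (a) and $\HOM(E,E')$ is non-resonant, there is a canonical isomorphism
$$\rho:\RG(Y/\fS^0,\HOM(E,E'))\cong\RG_{dR}(\XQ,\HOM(\Psi E,\Psi E')).$$
It is accompanied by isomorphisms for collars of all strata of $Y$, and by an isomorphism of the resulting \v{C}ech spectral sequences.\\
(c) Both statements hold for families over a geometrically integral affinoid dagger space, compatibly with specialization.
\end{satz}

For trivial $E$, part (b) is a Hyodo-Kato isomorphism with coefficients in $E'$. The local systems of \cite{GK} have radius $1$ and residues zero, so they are covered in every rank. A connection on an integral vector bundle has radius at least $|p|^{1/(p-1)}$. Hence $(*)$ holds for all locally free log crystals of rank at most $n$ once $e(2n+m-2)<p-1$, where $e$ is the absolute ramification index of $K$.

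\begin{satz}\label{B} (Theorem \ref{sharp}) For all $n\ge1$ and $m\ge2$ the bound $(*)$ is optimal. There are families $E,E'$ over a closed disc, with $r^{2n+m-2}=|\pi|$, such that $\Psi E$ and $\Psi E'$ extend from the open disc to the closed one but $\rho$ does not.
\end{satz}

Nor does $\rho$ extend analytically across the resonant exponents (Proposition \ref{poles}). Away from them, $\Psi$ is a non-abelian Hyodo-Kato isomorphism in the following sense.

\begin{satz}\label{C} (Theorems \ref{moduli} and \ref{curves}) Assume $(*)$ and that $Y$ is quasi-compact.\\
(a) $\Psi$ identifies the infinitesimal deformations of $E$ with those of $\Psi E$. If along each double locus the exponents of $E$ are pairwise incongruent modulo $\Zp$, then $\Psi$ is defined and analytic on a neighbourhood of $E$ in every family.\\
(b) Let $Y$ be a curve and $m=2$. Every connection of rank $n$ and radius $r$ on $\XQ$ has exponents at the nodes of $Y$. After a finite extension of $K$, it lies in the image of $\Psi$ if and only if at each node these have non-Liouville differences.
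\end{satz}

Two questions are left open. We do not determine the image of $\Psi$ when $\dim Y\ge2$. And Theorem \ref{B} concerns pairs of connections: if one wants \ref{A}(b) only for trivial $E$, our examples show only that the best exponent in $(*)$ is at least $n+m-1$.

We sketch the construction for a node $x_1x_2=a$. For $a=0$, the connection $E$ consists of two log connections on discs with a common fibre $E_0$. By a transfer theorem each of them is the pullback of $E_0$ on $|x_j|<r^n$. For $a=\pi$ the two regions $|x_j|<r^n$ cover the annulus if $r^{2n}>|\pi|$, and $\Psi E$ is obtained by gluing on their overlap. Over ${\mathbb C}$ this is the plumbing which underlies the asymptotics of isomonodromic deformations \cite{Ji}. In higher dimension the same recipe would need $r^{nm}>|\pi|$. Three further steps lead to $(*)$. First, a residue with a large minimal polynomial breaks up the connection on its divisor, so the losses in the different variables are not independent. Second, a stationary vector of a stochastic matrix gives a polydisc which suits $E$ and $E'$ at once. Third, a piecewise linear flow joins the polydiscs of the various strata into a system of collars.

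In one variable the transfer theorem is due to Christol, with improvements by Andr\'e, Baldassarri and Chiarellotto; see \cite{DGS}, Chapters V and VI, and \cite{BC}. We prove the version we need with polynomial projectors of the kind used by Kedlaya \cite{Ke2} and Shiho \cite{Sh}. The passage through pairs of strata in \ref{hk} is modelled on \cite{GK}, section 3. Proposition \ref{core} is close to the decomposition theorems of \cite{Ke4}, section 3.

Section 1 sets up connections of radius $r$. Section 2 bounds the domain of convergence of their normal forms. Section 3 constructs $\Psi$ and $\rho$, and section 4 proves optimality. Section 5 treats moduli, Frobenius and monodromy, and section 6 treats curves.

\medskip
{\it Notations:} From now on $\pi$ may be any non-zero element of the maximal ideal of $A$, and $Y$ lies over $A/\pi$. This makes the setting stable under finite extensions of $K$. We normalize $|p|=p^{-1}$ and put $v=-\log_p|\cdot|$ and $\omega=|p|^{1/(p-1)}$. The open disc of radius $r$ is $D_r$. For dagger spaces see \cite{GK0}; we use that coherent sheaves on affinoid dagger spaces are acyclic. The symbol $\|\cdot\|$ denotes a Banach norm on the completion of a finite module over a dagger algebra. Points are classical points unless we say otherwise.

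\section{Connections of radius $r$}

\para Put $\fS=({\rm Spwf}\,A[t]^\dagger,1\mapsto t)$ and $S^0=({\rm Spec}\,A/\pi,1\mapsto0)$. Let $Y$ be a separated strictly semistable log scheme over $S^0$, with components $Y_j$ for $j\in\Upsilon$. Write $Y_J=\cap_{j\in J}Y_j$ and assume $Y_J=\emptyset$ for $|J|>m$. Strict semistability means that $Y$ is covered by affine open subschemes $U$ with a {\it chart}. This is an affine weak formal scheme ${\mathfrak Z}$, \'etale over ${\rm Spwf}\,A[P]^\dagger$ with $P={\mathbb N}^{\Upsilon_U}\oplus{\mathbb Z}^s$, together with an isomorphism of log schemes $U\cong{\mathfrak Z}\times_\fS S^0$. Here $\Upsilon_U$ indexes the components meeting $U$, the generator $x_j$ of $P$ defines $Y_j$, and $t=\prod x_j$. By shrinking we may and do require $Y_J\cap U$ to be irreducible for all non-empty $J\subset\Upsilon_U$.

A {\it frame} is an exactification of the diagonal embedding of $U_1\cap\dots\cap U_k$ into a product of charts over $\fS$. It is obtained by adjoining the ratios of the coordinates which define the same $Y_j$, and by inverting the coordinates which have become units. So a frame is again \'etale over some ${\rm Spwf}\,A[P]^\dagger$. The projections between frames lie over maps of monoids which preserve $t$ and the orders along the $Y_j$. Every homomorphism $P^{gp}\to{\mathbb Z}$ defines a log derivation. The order along $Y_j$ defines $N_j=x_j\partial/\partial x_j$. Let ${\mathfrak t}$ be the lattice of those derivations which kill $t$. De Rham complexes relative to $\fS$ are Koszul complexes for ${\mathfrak t}$.

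\para Fix a dagger algebra $B$ of parameters. All spaces below are tacitly multiplied by $\Sp\,B$, and all derivations are $B$-linear. Let $|\pi|<r\le1$. For a closed subscheme $Z\subset Y$ let $]Z[_r$ be the tube of radius $r$ in a frame, where the functions in the ideal of $Z$ have absolute value less than $r$. Put
$$V_a=\,]Y[_r\,\cap\{t=a\},\qquad W_J=\,]Y_J[_r\,\cap\{x_j=0\mbox{ for }j\in J\}.$$
An \'etale map compatible with the embeddings induces an isomorphism of tubes, and a smooth one induces locally a product with a polydisc $D_r^k$ (\cite{Be} 1.3; \cite{GK} 1.2, 1.4). A frame ${\mathfrak Z}$ and the product $\{x_j=0,\ j\in J\}\times{\mathbb A}^J$ are \'etale over the same toric scheme, and both contain $Y_J$. Therefore
$$]Y_J[_r\,=W_J\times D_r^J.$$
Let $\pr_J$ be the projection to $W_J$. It is the unique lift of the map which sets $x_j=0$ for $j\in J$. Hence the $\pr_J$ commute with each other, with ${\mathfrak t}$, and with the projections between frames. In a chart, $V_a$ and $W_J$ are affinoid and independent of $r$, and the decomposition holds on the full tube.

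\para A {\it connection of radius $r$} on $Y/\fS^a$ is a system of vector bundles on the spaces $V_a$ of all frames, with transitive pullback isomorphisms. Its cohomology $\RG(Y/\fS^a,E)$ is the de Rham cohomology of the simplicial space $V_a$ attached to a covering by charts. As in \cite{GK} 1.4, the Poincar\'e lemma for polydiscs shows that it depends neither on the covering nor on $r$.

In a chart, $E$ is an integrable log connection whose Taylor series converge on polydiscs of radius $r$. On $V_a$ this amounts to
\begin{equation}\label{rad}\Big\|\binom Nl\Big\|\le r^{-l}p^{o(l)}\qquad(N\in{\mathfrak t});\end{equation}
Lemma \ref{inter} below supplies the overconvergence. It is enough to check (\ref{rad}) for a basis of ${\mathfrak t}$. The same bound then holds for every integer-valued polynomial of degree $l$ in $N$. By the Leibniz rule it may be checked on generators of $E$, and it passes to restrictions to polydiscs and annuli in the $x_j$. Since $\fX$ is locally the fibre $t=\pi$ of a chart, connections of radius $r$ on $Y/\fS^\pi$ are the integrable connections on $\XQ$ which satisfy (\ref{rad}). Their cohomology is de Rham cohomology.

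For $a=0$, the space $V_0$ is the normal crossings union of the $W_j$. On $W_{ij}$ the operator $N_i-N_j$ is a horizontal linear endomorphism $\Res_{ij}$ of $E$. Its eigenvalues are the {\it exponents}; they are locally constant in the direction of $Y$. A number $\gamma\in\overline K$ is {\it non-resonant} if $\gamma\ne k$ and $|\gamma-k|^{-1}\le p^{o(|k|)}$ for the non-zero integers $k$. All resonant numbers lie in $\Zp$. A connection is non-resonant if its exponents at all points are.

\medskip
Write a dagger algebra as $C=K[z_1,\dots,z_s]^\dagger/{\mathfrak a}$, and let $|\cdot|_\lambda$ be the Gauss norm of radius $\lambda$. A sequence $(f_l)$ in $C$ is {\it moderate}, resp. {\it subexponential}, if for some $\lambda>1$ it has lifts with $|f_l|_\lambda\le p^{O(l)}$, resp. $\le p^{o(l)}$. These properties are preserved by homomorphisms. They extend to projective modules, viewed as summands of free ones. If $N$ is a connection operator and $D_l$ are polynomials of degree $O(l)$ with moderate coefficients, then $D_l(N)s$ is moderate for each section $s$. The next three lemmas hold over any complete extension of $K$.

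\begin{lem}\label{inter} (cf. \cite{Ke1}, section 2) If $(f_l)$ is moderate and $\|f_l\|=O(\eta^l)$ with $\eta<1$, then $\sum f_l$ converges in $C$.
\end{lem}

\pf Choose $g_i\in{\mathfrak a}$ with $|g_i|_1=1$ whose reductions form a Gr\"obner basis of the reduction of ${\mathfrak a}$, for a monomial order refining the degree. Let $z^{\mu_i}$ be the leading monomials. For $\lambda$ close to $1$, the terms of $g_i$ above $z^{\mu_i}$ have $|\cdot|_\lambda$-norm less than $\lambda^{|\mu_i|}$. So division by the $g_i$ converges and does not increase $|\cdot|_\lambda$. We may thus take moderate lifts $f_l$ in which no monomial is divisible by any $z^{\mu_i}$. Then $|f_l|_1$ is the residue norm. Now $|f_l|_{\lambda^\epsilon}\le|f_l|_1^{1-\epsilon}|f_l|_\lambda^\epsilon$ tends to zero for small $\epsilon>0$.

\begin{lem}\label{small} If all values of $\beta\in C$ are non-resonant, then the elements $\beta-k$, for $k\in{\mathbb Z}-\{0\}$, are invertible and their inverses are subexponential in $|k|$. The same holds for an endomorphism of a finite projective $C$-module whose eigenvalues at all points are non-resonant.
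\end{lem}

\pf We may assume that $\Sp\,C$ is connected. Suppose $\beta$ takes a value $\gamma\in\Zp$. A function which is non-constant on an irreducible component is open there, and every neighbourhood of $\gamma$ contains a non-zero integer. So by connectedness $\beta-\gamma$ is nilpotent, and a finite geometric series gives the claim. Otherwise $\beta-\gamma$ is a unit for all $\gamma\in\Zp$. The geometric series bounds its inverse locally uniformly in $\gamma$, and $\Zp$ is compact. For an endomorphism, split its characteristic polynomial over a finite free extension of $C$ and use Cramer's rule.

\begin{lem}\label{poin} Let $u_j\in C^\times$ for $j\in J$, let $h\ge1$, and consider the polydisc $\{|x_j|^h\le|u_j|\}$ over $\Sp\,C$. Let $X$ be its closed subspace defined by one of the following:\\
(i) $x_i=0$ for all $i$ in a non-empty subset $I\subset J$;\\
(ii) $\prod_Jx_j=b$, where $b\in C$ and $|b|^h\le\prod|u_j|$.\\
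Let an abelian Lie algebra ${\mathfrak t}$, containing the $N_i-N_j$, act on $X$ so that $C$ is stable and the $x_j$ are eigenvectors. Let $M$ be a finite projective $C$-module with ${\mathfrak t}$-connection, on which the linear operators $N_i-N_j$ have non-resonant eigenvalues. Then $M\to M\otimes_C{\cal O}(X)$ induces a quasi-isomorphism of Koszul complexes.
\end{lem}

\pf Sections have expansions $\sum s_\nu x^\nu$ with $s_\nu\in M$, over $\nu\in{\mathbb N}^J$ with $\min\nu_j=0$; in case (i) $\nu$ vanishes on $I$. Partition the non-zero $\nu$ into finitely many sets, on each of which $\nu_i\ne\nu_j$ for some fixed pair $i,j$. This splits a complement of $M$ into finitely many ${\mathfrak t}$-stable summands. On such a summand $N_i-N_j$ acts termwise by $\nu_i-\nu_j+(N_i-N_j)|_M$. By \ref{small} the inverses of these maps are subexponential, so they preserve overconvergent series. A Koszul complex with an invertible operator is acyclic.

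\section{Normal forms along the strata}

\begin{pro}\label{transfer} Let $C$ be a dagger algebra over a complete extension of $K$. Let $E$ be a vector bundle on $\Sp\,C\times D_1$ with a $C$-linear operator $N$ over $x\partial/\partial x$ which satisfies (\ref{rad}) on every closed subdisc. Suppose that its residue on $E_0=E/xE$ is killed by ${\sf P}=\prod_{i=1}^e(X-\alpha_i)$. Suppose that the $\alpha_i\in C$ satisfy $\|\binom{\alpha_i}l\|\le r^{-l}p^{o(l)}$ and that the $\alpha_i-\alpha_j$ have non-resonant values. Then over $|x|<r^e$ there is a unique $N$-equivariant isomorphism $E_0\otimes{\cal O}\cong E$ which is the identity modulo $x$.
\end{pro}

\pf Put
$$Q_l=l!^{-e}\prod_{k=1}^l{\sf P}(X-k)=\prod_{i=1}^e\binom{X-\alpha_i-1}l.$$
Vandermonde's identity gives $\|Q_l(N)\|\le r^{-el}p^{o(l)}$ on every closed subdisc. We have the partial fraction expansion
$$\binom{\beta-1}l^{-1}=\sum_{k=1}^l(-1)^{l-k}k\binom lk\frac1{\beta-k}.$$
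Apply it and \ref{small} to $\beta=X-\alpha_i$ in $C[X]/{\sf P}$. It follows that $Q_l$ has an inverse $G_l$ modulo ${\sf P}$, of degree less than $e$ and with subexponential coefficients. Let $T_l=G_lQ_l$. Then $T_{l+1}-T_l$ is divisible by the comaximal polynomials ${\sf P}$ and $Q_l$, hence by their product.

Since ${\sf P}(N-k)$ maps $x^kE$ to $x^{k+1}E$, the operator $({\sf P}Q_l)(N)$ maps $E$ to $x^{l+1}E$. Let $s$ be a section on $|x|\le c<1$. On $|x|\le c'<c$ we get
$$\|(T_{l+1}-T_l)(N)s\|\le(c'/c)^{l+1}r^{-el}p^{o(l)}.$$
By \ref{inter}, $Ts=\lim T_l(N)s$ exists if $c'<cr^e$. The map $T$ is $C$-linear, commutes with $N$, and is the identity modulo $x$. It kills $xE$, because $Q_l(N)xE\subset x^{l+1}E$. So it defines an equivariant map $E_0\otimes{\cal O}\to E$. Its determinant is a horizontal section of a rank one connection without pole and equals $1$ at $x=0$; hence it vanishes nowhere. Uniqueness holds because $k+{\rm ad}(\Res)$ is invertible for $k\ge1$. Now let $c$ tend to $1$.

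\para\label{nf} Let $E$ be a connection on $Y/\fS^0$ with $\END(E)$ non-resonant. For $\emptyset\ne I\subset J$, the space $W_I\cap\,]Y_J[_r$ is a polydisc over $W_J$. Near $W_J$ there is a unique horizontal isomorphism
$$g_{I,J}:\pr_J^*E\longrightarrow E|_{W_I}$$
which is the identity on $W_J$. We call it the {\it normal form}.

For uniqueness, look at a term of lowest degree in a difference and use non-resonance. For existence in a chart, first let $J=I\cup\{j\}$. Apply \ref{transfer} to $N_j-N_i$ with $i\in I$, over a splitting algebra of the characteristic polynomial of the residue and with a small value of $r$. The result descends by uniqueness. Its derivative along any element of ${\mathfrak t}$ is again equivariant and vanishes modulo $x_j$, so it is zero. For general $J$, compose. On a frame, pull back from any one of its charts. Uniqueness shows that the normal forms are compatible with projections of frames, that $g_{I,J}$ restricts to $g_{I',J}$ for $I\subset I'\subset J$, and that
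\begin{equation}\label{trans}g_{I,J}=g_{I,I'}\circ\pr_{I'}^*\,g_{I',J}.\end{equation}

We note two further properties.

(a) Suppose $\END(E)$, $\END(E')$ and $\HOM(E,E')$ are non-resonant. The uniqueness argument shows that a horizontal map $E\to E'$ commutes with the normal forms. So its rank on each divisor $x_j=0$ equals its rank nearby. Thus, if there are no parameters, its rank is locally constant.

(b) Suppose $E$ is an extension of $E''$ by $E'$, and the normal forms of $E'$ and $E''$ are isomorphisms on some polydisc. Then so is that of $E$. Indeed, by \ref{poin}(i) in degree one, the extension is a pullback from $W_J$ on every closed subpolydisc.

\begin{lem}\label{chain} Let $L$ be a complete extension of $K$. Let $M$ be an integrable connection of rank $n\ge1$ on $D_1^k$ over $L$, with log poles along the coordinate hyperplanes. Assume (\ref{rad}) on closed subpolydiscs, and assume that the eigenvalues of each residue have non-resonant differences. Then there are integers $e_1,\dots,e_k\ge1$ with
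$$\sum(e_i-1)\le n-1$$
such that the normal form at the origin is an isomorphism on $\{|x_i|<r^{e_i}\}$. They can be chosen in terms of the simultaneous conjugacy class of the residues at the origin alone, invariantly under extension of $L$.
\end{lem}

\pf We may enlarge $L$, and we use induction on $k$. The arguments of \ref{poin}(i) and \ref{nf} apply here, using only the operators $x_i\partial/\partial x_i$. Let $R$ be the residue along $x_1=0$. By \ref{nf}(a), every polynomial in $R$ has constant rank. Let $\prod_{b=1}^{e_1}(X-\alpha_b)$ be the minimal polynomial of $R$. The $\alpha_b$ satisfy the bound required in \ref{transfer}, because they are eigenvalues of an operator satisfying (\ref{rad}). So $M$ is the pullback of $M|_{x_1=0}$ on $|x_1|<r^{e_1}$.

The kernels of the partial products $\prod_{b\le b'}(R-\alpha_b)$ filter $M|_{x_1=0}$ by subbundles. There are $e_1$ non-zero graded pieces; let $n_b$ be their ranks. By induction they have vectors $(e_i^{(b)})_{i\ge2}$. Put $e_i=\max_be_i^{(b)}$. By \ref{nf}(b) and (\ref{trans}) this vector works, and
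$$\sum_{i\ge2}(e_i-1)\le\sum_b(n_b-1)=n-e_1.$$
All ranks in this construction can be computed at the origin. So the set of vectors obtained from all orderings of the eigenvalues has the stated invariance.

\para\label{adapted} Decreasing $r$ slightly we assume $r<1$, and we put $\delta=-\log_pr$ and $v_j=v(x_j)$. A {\it system of widths} $c$ assigns to each connected component $Z$ of each $Y_J$, for $J\ne\emptyset$, a vector $c_Z\in{\mathbb Q}^J$ such that
$$c_{Z,j}>\delta,\qquad\sup_Z\sum_{j\in J}c_{Z,j}<v(\pi).$$
In a chart we write $c_J$ for $c_Z$. The system is {\it adapted} to $E$ if in every chart each $g_{I,J}$ is an isomorphism over the polydisc $\{v_j\ge c_{J,j}\mbox{ for }j\in J\}$. It is enough to check this for $|I|=1$. Domains of convergence of power series are convex in the $v_j$, so the adapted systems form a convex set.

\begin{satz}\label{widths} Let $E,E'$ have radius $r$ and rank at most $n$, with $\END(E)$ and $\END(E')$ non-resonant. Assume that $\Sp\,B$ is geometrically integral, or else that all residues of $E$ and $E'$ have simple eigenvalues at all points. If $r^{2n+m-2}>|\pi|$, there is a system of widths adapted to both $E$ and $E'$.
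\end{satz}

\pf Fix a component $Z$ of $Y_J$. Let $\Omega(E)$ be the set of $e\in[1,\infty)^J$ such that in every chart meeting $Z$ all $g_{j,J}$ are isomorphisms on $\{v>\delta e\}$. It is convex and stable under increasing coordinates. Let ${\bf e}_i$ be the standard basis vectors and ${\bf1}$ their sum.

{\it Step 1:} For each $i\in J$ there is a probability vector $P_i\in{\mathbb R}^J$ with
$${\bf1}+(n-1)({\bf e}_i+P_i)\in\Omega(E).$$
Suppose first that $\Sp\,B$ is geometrically integral. The coefficients of $g_{i,J}^{\pm1}$ are moderate by \ref{nf}. So by \ref{inter} convergence may be tested with the norms at the finitely many Shilov points of $W_J$. Apply \ref{chain} to $E|_{W_i}$ over each of them. They all lie over the generic point of $W_J$, and the residues in two charts become conjugate on the product frame. Hence one vector $(e_k)_{k\ne i}$ with $\sum(e_k-1)\le n-1$ serves for all Shilov points and all charts.

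Put $e_i=n$. For $j\ne i$ we have $g_{j,J}=g_{j,ij}\circ\pr_{ij}^*g_{ij,J}$. The second factor comes from a restriction of $g_{i,J}$. The first is an isomorphism for $v_i>n\delta$, by \ref{chain} with $k=1$ at the Shilov points of $W_{ij}$. So $e\in\Omega(E)$, which gives the claim.

Now suppose instead that the eigenvalues are simple. Over a finite \'etale covering, $E|_{W_{ij}}$ is the sum of its eigenline bundles. Apply \ref{transfer} with $e=n$ in the first variable, and then to these line bundles with $e=1$ in all other variables. This again gives a vector $(e_k)_{k\ne i}$ as above, and the same bound for $g_{j,ij}$.

{\it Step 2:} Let $P$ be the stochastic matrix with columns $P_i$, and let $P'$ be the one for $E'$. The stochastic matrix $P'P$ fixes a probability vector $\lambda$. Put $\lambda'=P\lambda$. Then
$$\lambda+P\lambda=\lambda'+P'\lambda'.$$
By convexity $e={\bf1}+(n-1)(\lambda+\lambda')$ lies in both $\Omega(E)$ and $\Omega(E')$. The sum of its coordinates is $|J|+2n-2\le2n+m-2$. Since $(2n+m-2)\delta<v(\pi)$, we may take for $c_Z$ a rational vector slightly larger than $\delta e$.

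\section{The Hyodo-Kato isomorphisms}

\para\label{collar} Fix a system of widths $c$, and extend each $c_J$ by zero. Let a vector $v\in[0,\infty]^{\Upsilon_U}$ move according to
$$\dot v(s)=-c_{J(s)},\qquad J(s)=\{j:v_j(s)>0\},\qquad c_\emptyset=0.$$
Let $\tau_j(v)$ be the time at which $v_j$ reaches zero. The cones spanned by the $c_J$ along chains of subsets form a barycentric subdivision of the positive orthant. On each of them $\tau_j$ is linear, with $\tau_j(c_J)=1$ for $j\in J$ and $\tau_j(c_J)=0$ otherwise. The function $\min(\tau_j,2)$ is independent of any coordinate larger than $2v(\pi)$. So it is piecewise affine with rational coefficients, and continuous in $(v,c)$.

In each frame define the {\it collars}
$$U_j=\{x\in\,]Y[_r\,:\tau_j(v(x))\ge1\},\qquad U_J=\bigcap_{j\in J}U_j,$$
and put $V_{a,J}=V_a\cap U_J$ and $W_{I,J}=W_I\cap U_J$, with $V_{a,\emptyset}=V_a$. On each affinoid these are finite unions of rational domains. They are compatible with projections of frames. For $w\in W_J$ put $\gamma(w)=\int_0^1c_{J(s)}ds$, the integral being taken along the trajectory of $v(w)$. This is a convex combination of the $c_{J'}$ with $J'\supset J$, and $v(w)\ge\gamma(w)$. The collars have three properties.

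(a) The $U_j$ cover $V_0$ and $V_\pi$. Indeed, if all $\tau_j(v)<1$, then $v=\int_0^1c_{J(s)}ds$, and so $\sum v_j<v(\pi)$.

(b) $U_J=\{(w,x)\in W_J\times D_r^J:v(x_j)\ge\gamma_j(w)\mbox{ for }j\in J\}$. Moreover, for $J'\supset J$, the preimage of $W_{J,J'}$ in $U_J$ is $U_{J'}$. Both statements hold because the trajectories of $v(w,x)$ and $v(w)$ have the same velocity as long as the coordinates in $J$ stay positive. We also use $\gamma_j>\delta$ for $j\in J$.

(c) Let $W_J'\subset W_J$ be defined by $\sum_{j\in J}\gamma_j+\sum_{i\notin J}v_i\le v(\pi)$. Then $W_J$ is covered by $W_J'$ and the $W_{J,J\cup\{i\}}$ for $i\notin J$. Indeed, outside the latter sets we have $v_i=\gamma_i$ for all $i\notin J$.

Since $\gamma$ is piecewise affine, $W_{I,J}\to W_J$ is locally of type \ref{poin}(i). Over $W_J'$ the map $V_{a,J}\to W_J$ is locally of type \ref{poin}(ii), with $b=a/\prod_{i\notin J}x_i$.

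\begin{lem}\label{hartogs} If $c$ is adapted to $E$, then $g_{I,J}$ is an isomorphism on all of $W_{I,J}$.
\end{lem}

\pf We work in a chart. For a function $f$ on $W_J$ and $v\in{\mathbb R}_{\ge0}^{\Upsilon_U}$, let $\|f\|_v$ be its norm on the locus where $|x_i|\le p^{-v_i}$ for all $i$. Expand $f=\sum f_\mu x^\mu$ along the deepest stratum. Since the strata are irreducible, $\|f\|_v=\sup_\mu\|f_\mu\|p^{-\langle\mu,v\rangle}$, and so $\log\|f\|_v$ is convex in $v$. With parameters, apply this to the coordinates of $f$ in an orthogonal basis of the completion of $B$.

Embed $E$ as a summand of a free module, and write a matrix entry of $g_{I,J}^{\pm1}$ as $\sum g_\nu x^\nu$ with $g_\nu$ a function on $W_J$. For $J'\supset J$, formula (\ref{trans}) expresses $g_{I,J}$ through $g_{I,J'}$ and $g_{J,J'}$. Hence there is $\eta<1$ with $\|g_\nu\|_vp^{-\langle\nu,v\rangle}=O(\eta^{|\nu|})$ for each $v=c_{J'}$. The same bound then holds uniformly on the convex hull of these points. By \ref{collar}(b) the series converges geometrically on $W_{I,J}$, and \ref{inter} shows that it overconverges.

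\para\label{psi} Let $c$ be adapted to $E$. For $\emptyset\ne I\subset J$, the map $\pr_I^*g_{I,J}$ identifies $\pr_J^*E$ with $\pr_I^*E$ on $U_J$. By (\ref{trans}), the $\pr_j^*E$ on the $U_j$ glue to a vector bundle $\widetilde E$ with ${\mathfrak t}$-connection on $\bigcup U_j$. This is compatible with the projections of frames. So
$$\Psi E=\widetilde E|_{V_\pi}$$
is a connection of radius $r$ on $Y/\fS^\pi$. On the other hand, the $g_{i,ij}$ identify $\widetilde E|_{W_i}$ with $E|_{W_i}$, compatibly on the $W_{ij}$. Thus $\widetilde E|_{V_0}=E$.

If $c$ is adapted to both $E$ and $E'$, then $G=\HOM(E,E')$ inherits isomorphisms $g_{I,J}$ on the $W_{I,J}$. The same gluing gives $\widetilde G=\HOM(\widetilde E,\widetilde E')$. Below, $\RG_{dR}$ denotes the cohomology of the Koszul complex for ${\mathfrak t}$.

\begin{pro}\label{strata} If $G$ is non-resonant, then in every frame the maps
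$$\RG_{dR}(W_J,G)\to\RG_{dR}(W_{I,J},G),\qquad\RG_{dR}(W_J,G)\to\RG_{dR}(V_{a,J},\widetilde G)$$
induced by $\pr_J$ are isomorphisms, for $\emptyset\ne I\subset J$ and $a\in\{0,\pi\}$.
\end{pro}

\pf The first map is an isomorphism by \ref{poin}(i). For the second we use descending induction on $J$. Take the covering \ref{collar}(c) of $W_J$ and its preimage in $V_{a,J}$. It is enough to prove the claim over each intersection of members of this covering. Over open subspaces of $W_J'$ it is \ref{poin}(ii). Every other intersection is some $W_{J,J'}$ with $J'\supsetneq J$, and its preimage is $V_{a,J'}$. Consider
$$\RG_{dR}(W_{J'},G)\to\RG_{dR}(W_{J,J'},G)\to\RG_{dR}(V_{a,J'},\widetilde G).$$
The first arrow is an isomorphism by the first part, and the composite is one by induction. So the second arrow is an isomorphism.

\begin{satz}\label{hk} Suppose $E,E'$ have a common adapted system of widths and $G=\HOM(E,E')$ is non-resonant. On the simplicial frame of a covering by charts, there is a $B$-linear isomorphism in the derived category of diagrams indexed by the finite subsets $J\subset\Upsilon$,
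$$\rho_J:\RG_{dR}(V_{0,J},G)\cong\RG_{dR}(V_{\pi,J},\HOM(\Psi E,\Psi E')).$$
The connection $\Psi E$ and the map $\rho=\rho_\emptyset$ are independent of all choices and compatible with base change in $B$.
\end{satz}

\pf Order the pairs $\emptyset\ne I\subset J$ by declaring $(I,J)\le(I_1,J_1)$ if $I_1\subset I\subset J\subset J_1$. In that case $\pr_I$ maps $W_{I_1,J_1}$ to $W_{I,J}$. Together with the normal forms, this makes $(I,J)\mapsto\RG_{dR}(W_{I,J},G)$ a functor. The maps $\pr_I:V_{a,J}\to W_{I,J}$ are compatible with this structure and with the simplicial maps. We obtain
$$\underset{(I',J'),\,J'\supset J}{\rm holim}\RG_{dR}(W_{I',J'},G)\longrightarrow\underset{(I',J'),\,J'\supset J}{\rm holim}\RG_{dR}(V_{a,J'},\widetilde G)\longleftarrow\RG_{dR}(V_{a,J},\widetilde G),$$
functorially in $J$. The left arrow is an isomorphism by \ref{strata}.

For non-empty $J''\supset J$, the pairs with $J\subset J'\subset J''$ form a contractible ordered set, because $(I',J')\le(I',J'')\ge(J'',J'')$. So the middle term is the homotopy limit over the non-empty $J'\supset J$. Hence the right arrow is an isomorphism: trivially if $J\ne\emptyset$, and by \ref{collar}(a) if $J=\emptyset$. The left term does not depend on $a$, and this defines $\rho_J$.

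The construction is compatible with enlarging the set of charts, with decreasing $r$, and with inclusions $U_j(c)\subset U_j(c')$. We have $U_j((1+\epsilon)c)=\{\tau_j\ge1+\epsilon\}$. By continuity this lies in $U_j(c')$ for all $c'$ uniformly close to $c$. Since the adapted systems form a convex set, any two of them are joined by a finite chain of such inclusions. The resulting identification of the two versions of $\Psi E$ is the identity of $\pr_j^*E$ over the smooth locus of $Y$, and this determines it. Finally, an adapted system stays adapted after base change in $B$.

\medskip
Theorems \ref{widths} and \ref{hk} prove Theorem \ref{A}, since the isomorphism of diagrams gives the one of \v{C}ech spectral sequences. For a locally constant sheaf $E$ as in \cite{GK}, the connection $\Psi E$ is $sp^{-1}E\otimes{\cal O}$. In that case all small constant widths are adapted, with $r$ close to $1$. Their collars exhaust the full tubes of the strata, so we get the spectral sequences of \cite{GK}.

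\section{Optimality}

\para Let $m\ge2$. Let $Y$ and $\fX$ be given by $x_1\cdots x_m=0$ and $x_1\cdots x_m=\pi$ in affine $m$-space, with the evident chart. For $k\ge1$ let $H_k$ be the connection on the $z$-line with basis $b_0,\dots,b_{k-1}$, on which $\theta=z\partial/\partial z$ acts by $\theta b_i=b_{i+1}$ for $i<k-1$ and $\theta b_{k-1}=zb_0$. The series
$$f_k(z,s)=\sum_{l\ge0}\frac{z^l}{((s+1)\cdots(s+l))^k}\in(K[s]/s^k)[[z]]$$
converges for $|z|<\omega^k$ and satisfies $(\theta+s)^kf_k=zf_k$. So on this disc $b_i\mapsto(\theta+s)^if_k$ is the inverse of the normal form, with residue $s$.

The matrix of $\binom\theta l$ in the basis $b_i$ is a polynomial in $z$ of degree at most $l/k+1$. By the normal form it has norm at most $p^{o(l)}$ on each closed disc in $|z|<\omega^k$. Hence $H_k$ satisfies (\ref{rad}) on $|z|\le(\omega/r)^k$, for every $r\le1$.

\begin{satz}\label{sharp} Put $\kappa=2n+m-2$, $r=|\pi|^{1/\kappa}$ and $\Sp\,B=\{|\mu|\le\omega/r\}$. Let $E,E'$, resp. $F,F'$, be the restrictions to $t=0$, resp. to $t=\pi$, of
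$$H_n(\mu^nx_1)^\vee,\qquad H_n(\mu^nx_2)\otimes H_1(\mu x_3)\otimes\dots\otimes H_1(\mu x_m).$$
They have rank $n$ and radius $r$, and all exponents of $E,E'$ are zero. Over $|\mu|<\omega/r$ Theorem \ref{A} applies, and there $\Psi E=F$ and $\Psi E'=F'$. No $B$-linear isomorphism
$$H^{m-1}(Y/\fS^0,\HOM(E,E'))\cong H^{m-1}_{dR}(\XQ,\HOM(F,F'))$$
specializes to $\rho$ at all points of this open disc.
\end{satz}

\pf Put $(n_1,\dots,n_m)=(n,n,1,\dots,1)$, so that $\sum n_j=\kappa$. Over $|\mu|\le\omega/r'$ with $r<r'<1$, the connections have radius $r'$. The normal form of $H_{n_j}$ identifies each of them with its pullback along $\pr_j$ on $|x_j|<r'^{n_j}$. So widths slightly larger than $-n_j\log_pr'$ are adapted, and the gluing in \ref{psi} returns $F$ and $F'$.

The fibre of $\HOM(E,E')$ at the origin is $\bigotimes B[s_j]/s_j^{n_j}$. Restricting to the origin and setting all $s_j=0$ defines a linear form $\lambda:H^{m-1}(Y/\fS^0,\HOM(E,E'))\to B$. Let $\xi$ be the de Rham class on $\XQ$ of
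$$b_0^{\otimes m}\,{\rm dlog}\,x_2\wedge\dots\wedge{\rm dlog}\,x_m.$$
Both $\lambda$ and $\xi$ are defined over all of $B$.

On the open disc, $\rho$ is compatible with $\rho_J$ for $J=\{1,\dots,m\}$. By the proof of \ref{poin}, we therefore find $\lambda(\rho^{-1}\xi)$ as the term with $\nu=0$ in the expansion of $\prod_jf_{n_j}(\mu^{n_j}x_j,0)$ on $t=\pi$. This gives
$$\lambda(\rho^{-1}\xi)=\sum_{l\ge0}\frac{(\mu^\kappa\pi)^l}{l!^\kappa}.$$
For $|\mu|=\omega/r$ the terms with $l$ a power of $p$ all have absolute value $\omega^\kappa$. So the series does not lie in $B$.

\medskip
The same computation with $(n_j)=(n,1,\dots,1)$ gives the lower bound $n+m-1$ mentioned in the introduction.

\begin{pro}\label{poles} Let $m=2$, and let $r<1$ be a rational power of $p$ with $r^2>|\pi|$. Let $\Sp\,B=\{|\mu|=\omega/r,\ |\alpha|\le\epsilon\}$ with $\epsilon>0$ small. Let $E$ and $F$ be the restrictions to $t=0$ and $t=\pi$ of the line bundle with basis $b$ and $(N_1-N_2)b=(\alpha+\mu x_1-\mu x_2)b$. Then $\Psi E=F$. No $B$-linear isomorphism $H^1(Y/\fS^0,E)\cong H^1_{dR}(\XQ,F)$ specializes to $\rho$ at all points with $\alpha\notin\Zp$.
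\end{pro}

\pf For small $\epsilon$ the series $(1+z)^\alpha$ converges on $|z|\le r$, so $E$ has radius $r$. Write $b_2=\pr_2^*b$. On $U_2$ we identify $b$ with $\exp(\mu x_2)b_2$, and similarly on $U_1$. This gives $\Psi E=F$.

Define $\lambda_k$ by $\lambda_0=1$ and $(k+\alpha)\lambda_k+\mu\lambda_{k+1}=0$. For $k\ge0$ these are moderate elements of $B$ of norm at most $p^{o(k)}$. So $x_1^kb_2\,{\rm dlog}\,x_1\mapsto\lambda_k$ defines a $B$-linear form on $H^1_{dR}(W_2,E)$, and by restriction a form $\lambda$ on $H^1(Y/\fS^0,E)$. At a point with $\alpha\notin\Zp$, the value $\lambda_{-k}=\mu^k/((1-\alpha)\cdots(k-\alpha))$ has absolute value at most $r^{-k}p^{o(k)}$. Hence the form extends to $H^1_{dR}(V_{\pi,\{2\}},F)$. Applying it to $b=\exp(\mu\pi/x_1)b_2$ gives
$$\lambda(\rho^{-1}[b\,{\rm dlog}\,x_1])=\sum_{k\ge0}\frac{(\mu^2\pi)^k}{k!\,(1-\alpha)\cdots(k-\alpha)}.$$
For large $k$, the coefficient of $\mu^{2k}$ has a pole in $|\alpha|\le\epsilon$. So this function is not the restriction of an element of $B$.

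\section{Moduli, Frobenius and monodromy}

\begin{satz}\label{moduli} Let $E$ be as in Theorem \ref{A}(a), with $B=K$.\\
(a) For each artinian local $K$-algebra $B'$ with residue field $K$, the construction $\Psi$ is an equivalence between the deformations over $B'$ of $E$ and those of $\Psi E$.\\
(b) Suppose $Y$ is quasi-compact, and along each component of each $Y_{ij}$ the exponents of $E$, counted with multiplicity, are pairwise incongruent modulo $\Zp$. Then every family containing $E$, over any dagger algebra, has an adapted system of widths on an affinoid neighbourhood of that member.
\end{satz}

\pf (a) Let $\langle E\rangle$ be the category of iterated extensions of copies of $E$. By \ref{nf}(b), a system adapted to $E$ is adapted to all its objects. By \ref{nf}(a), $\Psi:\langle E\rangle\to\langle\Psi E\rangle$ is an exact functor. In degree zero, $\rho$ is the map which $\Psi$ induces on morphisms. The construction of $\rho$ is functorial, so it commutes with connecting homomorphisms. Hence in degree one it is the map which $\Psi$ induces on extension classes. By \ref{hk} and induction on the length, $\Psi$ is an equivalence.

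Let ${\mathfrak m}$ be the maximal ideal of $B'$. A deformation of $E$ is an object $E'$ of $\langle E\rangle$ of rank $\dim_KB'\cdot{\rm rank}\,E$, with an action of $B'$ and an isomorphism $E'/{\mathfrak m}E'\cong E$. The same description holds for $\Psi E$. Horizontal maps have constant rank and $\Psi$ is locally a pullback, so $\Psi$ preserves and reflects these conditions.

(b) The condition on the exponents is open, because $\Zp$ is compact. To control the radius we may compute norms over the smooth locus of $Y$, which is dense. There we have invertible coordinates $y$, with $\binom{y\partial}l=y^l\partial^l/l!$ for $\partial=\partial/\partial y$. So (\ref{rad}) says that each $\partial$ has spectral radius at most $\omega/r$.

Choose $r'<r$ still satisfying $(*)$. For some $l$ we have $\|\partial^l\|<(\omega/r')^l$ on $E$. By the Leibniz rule this follows, for large $l$, from strict inequalities for finitely many matrices. These persist on a small affinoid neighbourhood in the family. There the family has radius $r'$, and \ref{widths} applies.

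\medskip
Thus, wherever the two moduli problems are representable, $\Psi$ is a local analytic isomorphism on the open set described in (b). For example, let $Y$ be a proper curve, and let $\eta$ be a log $1$-form on a lift over $\fS^0$ with non-zero residue at every node. Then $d+D\eta$ lies in this open set for a small generic diagonal matrix $D$ over a finite extension of $K$. If $Y$ is singular, the set contains no isocrystal of rank at least two.

\para Suppose $\pi$ is a uniformizer and the residue field is ${\mathbb F}_q$. Raising monomials to the $q$-th power defines compatible Frobenius lifts on all frames, and these preserve the tubes of radius $r$. Pullback gives a functor $\varphi$ on connections on $Y/\fS^0$ which multiplies exponents by $q$.

For $|u-1|<r$, define $T_uE$ by multiplying the gluing of $E|_{W_i}$ to $E|_{W_j}$ by $u^{\Res_{ij}}$. This converges by (\ref{rad}), and it is a cocycle because $\Res_{ij}+\Res_{jk}=\Res_{ik}$. Comparing gluing maps gives
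$$T_uT_{u'}\cong T_{uu'},\qquad T_u\varphi\cong\varphi T_{u^q}.$$
The second relation is the non-abelian form of $N\phi=q\phi N$. Both operations preserve the open set of connections satisfying $(*)$ whose exponents are pairwise incongruent modulo ${\mathbb Q}_p$. By \ref{moduli}, $\Psi$ is formally \'etale on this set.

\section{Curves}

\para Let $M$ be a connection of rank $n$ on an open annulus over a complete field. Let $f_1\ge\dots\ge f_n\ge0$ be the negative logarithms of its intrinsic subsidiary radii, as functions of $v=v(x)$. Call $M$ {\it pure} if they all agree, and {\it Robba} if they all vanish. Put $N=x\partial/\partial x$, and write $M(\lambda)$ for $M$ with $N$ replaced by $N-\lambda$. We use the following results from \cite{Ke3}.

(F1) (11.3.2) Each $f_1+\dots+f_i$ is continuous, piecewise affine and convex. Its slopes are integers where $f_i>f_{i+1}$, and for $i=n$.

(F2) (12.4.2) If all $f_i$ are constant, then $M$ is uniquely a direct sum of pure connections with distinct radii.

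(F3) (6.5.3) If a cyclic vector has monic annihilator ${\sf P}(N)$, then at each Gauss point the radii less than $\omega$ are the numbers $\omega/|z|$, for the roots $z$ of ${\sf P}$ with $|z|>1$.

(F4) (10.5.1) Direct image under $x\mapsto x^p$ replaces a radius $R>\omega$ by $R^p$ and $p-1$ copies of $\omega^p$. It replaces a radius $R\le\omega$ by $p$ copies of $|p|R$.

(F5) (Christol-Mebkhout; 13.5, 13.6.1) A Robba connection has an exponent in $\Zp^n$ on each closed subannulus. If its differences are non-Liouville, then on the interior there is a basis in which $N$ has a constant matrix, whose eigenvalues agree with the exponent modulo ${\mathbb Z}$.

The radius of ${\cal O}(\lambda)$ is a continuous, strictly decreasing function of the distance from $\lambda$ to $\Zp$, equal to $1$ at distance $0$ (\cite{DGS}, IV.7).

\begin{pro}\label{core} Let $M$ be a connection of rank $n$ on $0<v<v(\pi)$ over $K$, with $f_1\le\delta$ and $2n\delta<v(\pi)$. After a finite extension of $K$, its restriction to the {\rm core} $n\delta<v<v(\pi)-n\delta$ is a direct sum $\bigoplus M_\lambda$. Here $\lambda$ runs through finitely many elements of $K$, distinct modulo $\Zp$, and each $M_\lambda(\lambda)$ is Robba.
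\end{pro}

\pf {\it Step 1:} All twists of $M$, over any complete extension, have constant radii on the core. Consider a point of the core near which all $f_i$ are affine. If one of the sums with integral slope in (F1) had non-zero slope there, convexity would make it exceed $n\delta$ near one end of the annulus. So these slopes vanish, and hence so do those of all $f_i$. The same argument applies to $M(\lambda)$ if ${\cal O}(\lambda)$ has radius at least $p^{-\delta}$. Otherwise $M(\lambda)$ is pure, with the radius of ${\cal O}(\lambda)$. By continuity, constancy passes to direct summands.

{\it Step 2:} If $M'$ is pure of constant radius $R<1$ over an algebraically closed field, then some twist of it has a radius greater than $R$ somewhere.

First let $R<\omega$. Choose a meromorphic cyclic vector, with ${\sf P}=\sum_{i=0}^ka_iX^{k-i}$. Shrink the annulus until each non-zero $a_i$ has a dominant monomial. By (F3) we have $|a_i|\le(\omega/R)^i$ throughout. Fix an interior point. Whenever equality holds there, the dominant monomial of $a_i$ is a constant. Let $\lambda$ be a root of the polynomial formed from these constants. Then ${\sf P}(X+\lambda)$ has a root of absolute value less than $\omega/R$ at that point, and (F3) gives the claim.

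For $R\ge\omega$ use induction on the least $h$ with $R^{p^h}<\omega$. By (F2) and (F4), the direct image of $M'$ has a pure summand of radius $R^p$. Some twist of it, say by $\lambda$, has a radius greater than $R^p$. This twist is a summand of the direct image of $M'(p\lambda)$. By (F4), $M'(p\lambda)$ has a radius greater than $R$.

{\it Step 3:} The decomposition exists over a spherically complete, algebraically closed field $L$. Let $M'$ be an indecomposable summand of $M$ on the core. By step 1 and (F2), each $M'(\lambda)$ is pure, of constant radius $R(\lambda)$. For $R<1$, the set $\{\lambda:R(\lambda)\ge R\}$ is empty or a coset of the group of those $\lambda$ for which ${\cal O}(\lambda)$ has radius at least $R$. So it is a finite union of closed discs. By spherical completeness $R(\lambda)$ attains its supremum, and by step 2 this is $1$.

{\it Step 4:} We descend. The $\lambda\in L$ for which $M(\lambda)$ has a Robba summand form finitely many cosets of $\Zp$, so their set contains no disc. Radii are unchanged by extension of scalars, so membership depends only on the point of the Berkovich line over $K$ under $\lambda$. Hence these $\lambda$ lie in the completion of $\overline K$.

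Choose $\lambda'\in\overline K$ close to $\lambda$. Then $M_\lambda(\lambda')$ is the summand of largest radius in $M(\lambda')$, so $M_\lambda$ is defined over $K(\lambda')$ by (F2). Let $k$ be its rank. On a closed subannulus, $N$ acts on a basis of $\det M_\lambda$ by a Laurent series with constant term $\beta\in K(\lambda')$. By (F5) in rank one, $\beta-k\lambda\in\Zp$. Thus $\lambda\in K(\lambda')$.

\medskip
The {\it exponents} of $M$ are the numbers $\lambda+\alpha$, where $\alpha$ runs through an exponent of $M_\lambda(\lambda)$ on a closed subannulus of positive width.

\begin{satz}\label{curves} Let $Y$ be a quasi-compact curve. Let $F$ be a connection on $\XQ$ of rank $n$ and radius $r$, with $r^{2n}>|\pi|$. After a finite extension of $K$, there is an $E$ as in Theorem \ref{A}(a) with $\Psi E\cong F$ if and only if, on the annulus of each node, $F$ has exponents with non-Liouville differences. In that case the pairs $(E,\Psi E\cong F)$ correspond to the choices, at each node, of one representative for each class modulo ${\mathbb Z}$ of exponents.
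\end{satz}

\pf We may assume that the nodes are rational. On each core, $\Psi E$ is the pullback of the fibre of $E$ at the node. So the condition is necessary, and $E$ determines a choice of representatives.

Conversely, fix such a choice, and take a chart around a node $x_1x_2=\pi$. By \ref{core} and (F5), $F$ is isomorphic to $E_0\otimes{\cal O}$ on some subannulus $\{v_1\ge c_1,\,v_2\ge c_2\}$ of the core with $c_1+c_2<v(\pi)$. Here $E_0$ is a vector space with an endomorphism. After multiplying its generalized eigenspaces by powers of $x_1$, the eigenvalues are the chosen representatives.

The map $\pr_2$ identifies $V_\pi\cap\{v_2\ge c_2\}$ with $W_2\cap\{v_1\le v(\pi)-c_2\}$. Transport $F$ along it, and glue it to $E_0\otimes{\cal O}$ on the disc $\{v_1\ge c_1\}$. This gives a log connection on $W_2$. Do the same on $W_1$, and identify the two fibres at the node through $E_0$. The resulting $E$ has radius $r$, since (\ref{rad}) can be checked over the smooth locus. Its normal forms are the gluing maps just used, so $\Psi E\cong F$.

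In a chart without nodes, $\pr_j:V_\pi\to V_0$ is an isomorphism and there is nothing to construct. On every open subscheme of $Y$, Theorem \ref{hk} shows that $\Psi$ is fully faithful on connections with the chosen exponents. So the local solutions glue, and the result is unique.

\end{document}
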